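\documentclass[12pt]{amsart}

\usepackage{amsmath, amssymb, fullpage}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{introtheorem}{Theorem~\ref{thm:volume}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\zz}{\mathbf{z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sk}{\mathsf{skip}}
\newcommand{\tail}{\mathsf{tail}}
\newcommand{\head}{\mathsf{head}}
\newcommand{\act}{\mathsf{ACT}}
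\newcommand{\inact}{\mathsf{INACT}}
\DeclareMathOperator{\vol}{vol}

\title{Chimneys, $G$-cyclic orders,\\ and volumes of flow polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Gonz\'alez D'Le\'on, Hanusa, Morales, and Yip: if a directed acyclic graph $G$ has a Hamiltonian path, then the normalized volume of its flow polytope counts the upper $G$-cyclic orders, and it also counts the lower ones. The original proof rests on the Lidskii volume formula. Ours is a single induction that uses only barycentric coordinates. It builds the polytope one dimension at a time and dissects it into simplices of normalized volume one, indexed by the cyclic orders themselves. The case of the Lidskii formula needed in the original proof becomes a corollary.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{From a question of Stanley to \texorpdfstring{$G$}{G}-cyclic orders}
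Stanley \cite[Exercise 4.56(d)]{EC1} asks for the volume of the set of points in $\RR^d_{\ge0}$ in which any $k$ consecutive coordinates add up to at most $1$. Ayyer, Josuat-Verg\`es, and Ramassamy \cite{AJR} answer with a count of total cyclic orders, and their answer covers any system of such inequalities on consecutive coordinates.

Gonz\'alez D'Le\'on, Hanusa, Morales, and Yip \cite{GHMY} treat the larger class of systems $M\zz\le\one$, $\zz\ge0$, where $M$ is a $\{0,1\}$-matrix whose ones are consecutive in each column. They identify these polytopes with the flow polytopes $\F_G$ of \emph{spinal graphs}, the directed acyclic graphs that have a Hamiltonian path. They then attach to $G$ two sets $\A_G^\uparrow$ and $\A_G^\downarrow$, the \emph{upper} and \emph{lower $G$-cyclic orders}, and prove the following result, in which $\vol$ denotes normalized volume.

\begin{introtheorem}[\cite{GHMY}]
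Every spinal graph $G$ satisfies
\[
\vol\F_G=|\A^\uparrow_G|=|\A^\downarrow_G|.
\]
\end{introtheorem}

In this article we prove this theorem directly from the definitions.

\subsection{The route through integer flows}
The proof in \cite{GHMY} is a bijection from each family of cyclic orders to a set of integer flows on $G$. That these flows count the volume is a separate theorem, a case of the \emph{Lidskii volume formula} due to Postnikov and Stanley \cite{PS} and to Baldoni and Vergne \cite{BV}. Baldoni and Vergne prove it with residues. M\'esz\'aros and Morales \cite{MM15,MM19} use subdivisions encoded by noncrossing bipartite trees, following Postnikov and Stanley. M\'esz\'aros, Morales, and Striker \cite{MMS} connect it to the triangulations of Danilov, Karzanov, and Koshevoy \cite{DKK}, and Gonz\'alez D'Le\'on, Hanusa, and Yip \cite{GHY} derive it from their theory of permutation flows.

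The most elementary earlier proof that we know replaces two consecutive edges of the graph at a time; see Morales and Shi \cite[Section 3]{MS}, and Shyntas \cite[Section 2]{Shyntas} for a compact account of its enumerative half. There one cuts the flow polytope into two parts, identifies the parts with flow polytopes of two new graphs, shows that the process ends in unimodular simplices, and checks that the integer flows obey the same recursion. To reach Theorem~\ref{thm:volume}, one must then still convert the flows into cyclic orders.

\subsection{A direct induction}
Our proof needs neither integer flows nor graph reductions. A cyclic order on $\{0,\dots,j-1\}$ has $j$ gaps, and inserting $j$ splits one gap in two. A simplex in $\RR^{j-1}$ has $j$ barycentric coordinates, and splitting one of them in two gives a simplex in $\RR^j$ of the same normalized volume. We show that the graph allows the same number of choices in both situations.

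Section~\ref{sec:polytopes} describes $\F_G$ by inequalities that introduce one variable at a time. It includes the integral equivalence of \cite{GHMY}, with the same slack variable argument. Section~\ref{sec:orders} counts the insertions. Section~\ref{sec:volume} counts the simplices and proves Theorem~\ref{thm:volume}, and Section~\ref{sec:further} closes with a question.

The geometric step has a history. The region between a polytope and the graph of a nonnegative affine function on it is called a \emph{chimney}. Cutting chimneys into stacked simplices is the standard way to triangulate Nakajima polytopes; see Dais, Haase, and Ziegler \cite{DHZ} and Haase, Paffenholz, Piechnik, and Santos \cite[Section 2]{HPPS}. The statistic that we track on simplices is a counterpart of the count of initial segments of routes in \cite[Section 7]{MMS}, and it gives a geometric form to the picture of captured and released flow in \cite[Section 4]{GHMY}. Our contribution is to observe that $\F_G$ is an iterated chimney whose slices match the insertions step by step. No result from these papers is assumed below.

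\section{Flow polytopes of spinal graphs}\label{sec:polytopes}

The definitions in this section and the next are those of \cite{GHMY}. We write $[n]=\{1,\dots,n\}$.

\subsection{Coordinates on the flow polytope}

\begin{definition}
A \emph{spinal graph} $G$ is a directed multigraph on $[n+1]$ consisting of the \emph{slack edges} $x_i=(i,i+1)$ for $i\in[n]$ and of \emph{non-slack edges} $y_1,\dots,y_d$ with $\tail(y_k)<\head(y_k)$. Its \emph{associated matrix} is the $n\times d$ matrix $M$ with $M_{i,k}=1$ if $\tail(y_k)\le i<\head(y_k)$ and $M_{i,k}=0$ otherwise.
\end{definition}

The matrices that arise are exactly the $\{0,1\}$-matrices in which the ones of each column form a nonempty block of consecutive entries.

\begin{definition}
For $\bb\in\ZZ^n$, let $\B_{M,\bb}=\{\zz\in\RR^d_{\ge0}\mid M\zz\le\bb\}$. For $\ba\in\ZZ^{n+1}$ with sum zero, the \emph{flow polytope} $\F_G(\ba)$ consists of the nonnegative weightings $(f_e)$ of the edges for which outflow minus inflow equals $a_i$ at each vertex $i$. We put $\F_G=\F_G(1,0,\dots,0,-1)$.
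\end{definition}

Two polytopes are \emph{integrally equivalent} if some affine bijection between their affine spans matches the polytopes and matches the integer points of the spans.

\begin{theorem}[\cite{GHMY}]\label{thm:equivalence}
For every $\bb\in\ZZ^n$, the polytopes $\B_{M,\bb}$ and $\F_G(\ba)$ are integrally equivalent, where $\ba=(b_1,b_2-b_1,\dots,b_n-b_{n-1},-b_n)$.
\end{theorem}

\begin{proof}
Write $z_k=f_{y_k}$. The equation at vertex $n+1$ follows from the others. The equations at the vertices $1,\dots,n$ are equivalent to their partial sums, which read $f_{x_i}+(M\zz)_i=b_i$ for $i\in[n]$. Hence $\zz\mapsto(\bb-M\zz,\zz)$ maps $\B_{M,\bb}$ onto $\F_G(\ba)$. Its inverse is a coordinate projection, and both maps preserve integer points.
\end{proof}

The \emph{normalized volume} of a full-dimensional polytope in $\RR^j$ is $j!$ times its Euclidean volume, a point having volume $1$. For a flow polytope it is measured with respect to the integer points of the affine span. Thus $\vol\F_G=\vol\B_{M,\one}$, where $\one=(1,\dots,1)$.

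\subsection{One inequality for each edge}
From now on the non-slack edges are numbered in lexicographic order of the pairs $(\tail,\head)$. We only use that $\tail(y_1)\le\dots\le\tail(y_d)$.

\begin{definition}
For $j\in[d]$, let
\[
J_j=\{k\in[j-1]\mid \head(y_k)>\tail(y_j)\}.
\]
The indices in $\inact(j)=J_j\cup\{j\}$ are \emph{inactive at $j$}, and those in $\act(j)=\{0,\dots,j-1\}\setminus J_j$ are \emph{active at $j$}. We also set $\inact(0)=\emptyset$.
\end{definition}

Because the tails weakly increase,
\begin{equation}\label{eq:nested}
J_j\subseteq\inact(j-1)\qquad\text{for all }j\in[d].
\end{equation}

\begin{lemma}\label{lem:inequalities}
If $0\le b_1\le\dots\le b_n$, then
\[
\B_{M,\bb}=\bigg\{\zz\in\RR^d_{\ge0}~\bigg|~\sum_{k\in\inact(j)}z_k\le b_{\tail(y_j)}\text{ for all }j\in[d]\bigg\}.
\]
\end{lemma}

\begin{proof}
The set $\inact(j)$ lies in the support of row $\tail(y_j)$ of $M$, which gives one inclusion. For the other, take a nonzero row $i$ and let $j$ be the largest index in its support. Each $k$ in the support satisfies $k\le j$ and $\head(y_k)>i\ge\tail(y_j)$. So the support lies in $\inact(j)$, and $b_{\tail(y_j)}\le b_i$. Zero rows impose no condition.
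\end{proof}

\section{Building \texorpdfstring{$G$}{G}-cyclic orders by insertion}\label{sec:orders}

A \emph{total cyclic order} $\gamma$ on $\{0,\dots,d\}$ is an arrangement of these numbers around a circle, up to rotation, which we read clockwise. Erasing the entries larger than $j$ leaves a cyclic order $\gamma|_j$. For $j\in[d]$, let $\sk(j)$ be the number of elements of $\act(j)$ lying strictly inside the clockwise arc from $j-1$ to $j$.

\begin{definition}\label{def:orders}
A total cyclic order $\gamma$ on $\{0,\dots,d\}$ is a \emph{$G$-cyclic order} if
\begin{equation}\label{eq:compatible}
\sum_{k\in\inact(j)}\sk(k)<|\act(j)|
\end{equation}
for each $j\in[d]$. Such an order is \emph{upper} if, for each $j\in[d]$, the successor of $j$ in $\gamma|_j$ belongs to $\act(j)$. It is \emph{lower} if, for each $j\in[d]$, the predecessor of $j$ in $\gamma|_j$ belongs to $\act(j)\cup\{j-1\}$. The upper orders form the set $\A_G^\uparrow$ and the lower orders form the set $\A_G^\downarrow$.
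\end{definition}

Fix one of the two families, upper or lower. For $0\le j\le d$, let $\A_j$ be the set of total cyclic orders on $\{0,\dots,j\}$ that meet the conditions of this family at the indices $1,\dots,j$. Then $\A_0$ has one element and $\A_d$ is the whole family. The value $\sk(i)$ and the conditions at index $i$ depend only on $\gamma|_i$, so each element of $\A_j$ is obtained by inserting $j$ into a unique element of $\A_{j-1}$.

\begin{lemma}\label{lem:insertion}
Let $j\in[d]$ and $\gamma\in\A_{j-1}$, and put
\[
r_j=j-\sum_{k\in J_j}\big(\sk(k)+1\big).
\]
Then $r_j\ge1$, and $\gamma$ has exactly $r_j$ extensions in $\A_j$, one for each value $\sk(j)=0,1,\dots,r_j-1$.
\end{lemma}

\begin{proof}
Let $m=|\act(j)|=j-|J_j|$. Then $r_j\le m$, and inequality~\eqref{eq:compatible} says that $\sk(j)<r_j$. We have $r_1=1$, and for $j\ge2$ the inclusion~\eqref{eq:nested} gives $r_j\ge r_{j-1}-\sk(j-1)\ge1$.

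Walk once around $\gamma$, starting just after $j-1$, and let $c_1,\dots,c_m$ be the elements of $\act(j)$ in the order in which they are met. If $j-1$ is active, then it is $c_m$. In the upper case $j$ may be placed just before $c_1,\dots,c_m$, which gives $\sk(j)=0,\dots,m-1$ respectively. In the lower case $j$ may be placed just after $j-1,c_1,\dots,c_{m-1}$, which gives the same values; if $c_m\ne j-1$, it may also be placed just after $c_m$, which gives $\sk(j)=m$. In both cases the condition $\sk(j)<r_j$ keeps exactly the first $r_j$ positions.
\end{proof}

\section{Building the polytope by slicing chimneys}\label{sec:volume}

\subsection{Splitting a barycentric coordinate}
Suppose that $j+1$ affine functions on $\RR^j$ add up to $1$ and that their values determine the point. Then they identify $\RR^j$ with the hyperplane of coordinate sum $1$ in $\RR^{j+1}$. So the set on which they are all nonnegative is a $j$-simplex, and they are its \emph{barycentric coordinates}.

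\begin{lemma}\label{lem:slice}
Let $\Delta\subset\RR^{j-1}$ be a $(j-1)$-simplex with barycentric coordinates $\lambda_1,\dots,\lambda_j$, and let $0\le s<j$. The slice
\[
\Delta^{(s)}=\big\{(\zz,z_j)\in\Delta\times\RR~\big|~\lambda_1+\dots+\lambda_s\le z_j\le\lambda_1+\dots+\lambda_{s+1}\big\}
\]
is a $j$-simplex with $\vol\Delta^{(s)}=\vol\Delta$. Its barycentric coordinates are those of $\Delta$, with $\lambda_{s+1}$ replaced by the two functions
\[
\mu=z_j-(\lambda_1+\dots+\lambda_s)\qquad\text{and}\qquad\lambda_{s+1}-\mu.
\]
\end{lemma}

\begin{proof}
These $j+1$ functions add up to $1$, determine $(\zz,z_j)$, and are all nonnegative exactly on $\Delta^{(s)}$. The Euclidean volume of $\Delta^{(s)}$ is $\int_\Delta\lambda_{s+1}$. This is $1/j$ times the Euclidean volume of $\Delta$, because the affine function $\lambda_{s+1}$ equals $1/j$ at the centroid.
\end{proof}

\subsection{The volume theorem}
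A \emph{dissection} of a polytope expresses it as a union of full-dimensional simplices with disjoint interiors.

\begin{theorem}[\cite{GHMY}]\label{thm:volume}
Every spinal graph $G$ satisfies
\[
\vol\F_G=|\A^\uparrow_G|=|\A^\downarrow_G|.
\]
\end{theorem}

\begin{proof}
Let $\PP_0=\RR^0$, and for $j\in[d]$ let $\PP_j\subset\RR^j$ be the chimney
\[
\PP_j=\bigg\{(\zz,z_j)\in\PP_{j-1}\times\RR~\bigg|~0\le z_j\le1-\sum_{k\in J_j}z_k\bigg\}.
\]
By Lemma~\ref{lem:inequalities} we have $\PP_d=\B_{M,\one}$, so $\vol\F_G=\vol\PP_d$. Fix either family of cyclic orders. It suffices to prove the following statement by induction on $j$.
\begin{quote}
\emph{The polytope $\PP_j$ has a dissection into simplices $\Delta_\gamma$ of normalized volume $1$, indexed by $\gamma\in\A_j$, with this property: each $z_k$ with $k\in\inact(j)$ is a sum of $\sk(k)+1$ barycentric coordinates of $\Delta_\gamma$, and no barycentric coordinate is used twice in these sums.}
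\end{quote}

For $j=0$ the point $\PP_0$ is the only simplex. Let $j\ge1$ and $\gamma\in\A_{j-1}$. By~\eqref{eq:nested} and the inductive hypothesis, the variables $z_k$ with $k\in J_j$ use $\sum_{k\in J_j}(\sk(k)+1)$ of the $j$ barycentric coordinates of $\Delta_\gamma$. The number left unused is therefore the number $r=r_j$ of Lemma~\ref{lem:insertion}. Number the coordinates so that the unused ones are $\lambda_1,\dots,\lambda_r$. All $j$ coordinates add up to $1$, so
\[
1-\sum_{k\in J_j}z_k=\lambda_1+\dots+\lambda_r.
\]
Hence the part of $\PP_j$ above $\Delta_\gamma$ is the stack of slices $\Delta_\gamma^{(0)},\dots,\Delta_\gamma^{(r-1)}$. By Lemma~\ref{lem:slice} these are simplices of normalized volume $1$. Using Lemma~\ref{lem:insertion}, assign $\Delta_\gamma^{(s)}$ to the extension of $\gamma$ with $\sk(j)=s$. As $\gamma$ varies, this gives a dissection of $\PP_j$ indexed by $\A_j$.

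In the barycentric coordinates of $\Delta_\gamma^{(s)}$ we have $z_j=\lambda_1+\dots+\lambda_s+\mu$, a sum of $\sk(j)+1$ terms. The variables $z_k$ with $k\in J_j$ keep their previous expressions, since these involve only $\lambda_{r+1},\dots,\lambda_j$, none of which was split or used for $z_j$. As $\inact(j)=J_j\cup\{j\}$, the induction is complete.
\end{proof}

\begin{example}
Take the running example of \cite{GHMY}, whose non-slack edges are
\[
(1,3),\ (1,4),\ (2,3),\ (3,5),\ (3,5),\ (4,5).
\]
The sets $J_1,\dots,J_6$ are $\emptyset$, $\{1\}$, $\{1,2\}$, $\{2\}$, $\{2,4\}$, $\{4,5\}$. The polytope $\PP_3$ is a single simplex, indexed by $(0,1,2,3)$, with barycentric coordinates $z_1$, $z_2$, $z_3$, and $w=1-z_1-z_2-z_3$. The next chimney has height $1-z_2=z_1+z_3+w$, so it has three slices.
\[
\begin{array}{c|c|c|c}
\sk(4)&\text{slice}&\text{upper order}&\text{lower order}\\ \hline
0&0\le z_4\le z_1&(0,1,2,3,4)&(0,1,2,3,4)\\
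1&z_1\le z_4\le z_1+z_3&(0,4,1,2,3)&(0,4,1,2,3)\\
2&z_1+z_3\le z_4\le z_1+z_3+w&(0,1,2,4,3)&(0,1,4,2,3)
\end{array}
\]
Next $r_5=3-\sk(4)$ and $r_6=4-\sk(4)-\sk(5)$. The three rows therefore lead to $4+3+2$, $3+2$, and $2$ simplices in $\PP_6$, and $\vol\F_G=16$.
\end{example}

\subsection{Integer flows}
The formula of \cite{PS,BV} on which the original proof depends can now be read off for spinal graphs.

\begin{corollary}
Let $G$ be a spinal graph and let $u_i=\mathrm{indeg}(i)-1$. Then $\vol\F_G$ is the number of integer points of $\F_G(0,u_2,\dots,u_n,-\sum_{i=2}^nu_i)$.
\end{corollary}

\begin{proof}
Let $b_i=u_2+\dots+u_i$ be the number of non-slack edges with head at most $i$, so that $|\act(j)|-1=b_{\tail(y_j)}$. By Lemma~\ref{lem:insertion}, the map $\gamma\mapsto(\sk(1),\dots,\sk(d))$ is a bijection from $\A_G^\uparrow$ to the nonnegative integer solutions of the inequalities~\eqref{eq:compatible}. By Lemma~\ref{lem:inequalities} these solutions are the integer points of $\B_{M,\bb}$. Now apply Theorems~\ref{thm:equivalence} and~\ref{thm:volume}.
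\end{proof}

\section{A question for further work}\label{sec:further}

It is conjectured in \cite[Section 7]{GHMY} that the $h^*$-polynomial of $\F_G$ lies between the descent polynomials of $\A_G^\downarrow$ and $\A_G^\uparrow$ in dominance order. Our argument concerns only the volume and does not settle this. It does index one dissection by both families, and it leaves the order of $\lambda_1,\dots,\lambda_r$ free at every step.

\begin{question}
Can these orders be chosen, and the slices made half-open, so that the conjectured bounds follow from a comparison of individual simplices with their two cyclic orders?
\end{question}

\end{document}
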